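# Graph braid groups on at least four strands determine the graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the isomorphism problem for graph braid groups on at least four strands. Such a group is either free, or it determines both the graph and the number of strands. Rigidity was previously known for trees on four or five strands. The bound of four strands is sharp.

## 1. Introduction

For a finite connected graph $\Gamma$, let $B_n\Gamma$ be the fundamental group of the space of $n$-element subsets of $\Gamma$. A vertex is *essential* if its degree is at least 3. If $\Gamma$ has at most one essential vertex, then $B_n\Gamma$ is free of known rank. If $\Gamma$ has at least two and $n\ge4$, then $B_n\Gamma$ contains $\mathbb Z^2$.

**Theorem.** *Let $\Gamma,\Gamma'$ be finite connected graphs, let $n,n'\ge4$, and suppose that $\Gamma$ has at least two essential vertices. Then $B_n\Gamma\cong B_{n'}\Gamma'$ if and only if $n=n'$ and $\Gamma$ is homeomorphic to $\Gamma'$.*

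**Previous results.** Sabalka [Sa] used cohomology rings to prove that, for $n=4$ or $5$, two trees with isomorphic $n$-strand braid groups are homeomorphic. To my knowledge this was the best rigidity result available, and the problem was open for trees with $n\ge6$ and for general graphs with any $n\ge4$. For general graphs, Ko and Park [KP] computed $H_1(B_n\Gamma)$ and showed that it detects planarity.

**Corollary.** *For every $n\ge4$, trees with isomorphic $n$-strand braid groups are homeomorphic. There is an algorithm deciding isomorphism between finite presentations that are known to define graph braid groups on at least four strands.*

For the first statement, add that the rank of the braid group of a star increases strictly with the degree (§2.3). For the second, enumerate pairs $(\Gamma,n)$ and Tietze transformations until both groups are identified, and then compare graphs or ranks.

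**Sharpness.** By [AO, §3.2], attaching a pendant edge at an interior point $p$ of an edge replaces $B_2\Gamma$ by $B_2\Gamma*\mathbb Z$. If $\Gamma-p$ has no cycle, it replaces $B_3\Gamma$ by a free product with a free group, whose rank is determined by (1) below.

- For $n=2$, attach an edge to a dumbbell, either on a loop or on the bar.
- For $n=3$, take a circle with vertices $a,b,c$. Attach a tripod by one of its ends at $a$, one pendant edge at $b$, and two at $c$. Attach a further edge either on the arc $ab$ or on the arc $ca$.

In each case we get non-homeomorphic graphs with isomorphic non-free braid groups.

**Method.** The key idea comes from An and Oh [AO], building on [Oh]. For two strands they show that maximal product subcomplexes correspond to complementary pairs of subgraphs. For trees with attached cycles, they show that the intersections of these subcomplexes record the tree. Product regions for more strands appear in [AOP].

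We turn this idea into an isomorphism invariant for all graphs and all $n\ge4$. It is a weighted poset formed by the factors of the maximal direct product subgroups (§3). An isomorphism of these posets might confuse adding a particle with enlarging a subgraph, and §4 deals with this. In §5 we reconstruct the graph.

## 2. Preliminaries

### 2.1 Sides

We suppress vertices of degree two and allow loops and multiple edges. From now on *vertex* means essential vertex, and an edge with a free end is a *leg*. Let $V$ be the vertex set, with $|V|\ge2$. Write $d(v)$ for the degree, $\ell(v)$ for the number of loops at $v$, and $t(v)=\binom{d(v)-1}2$.

For $A\subseteq V$ put $\bar A=V\setminus A$. The graph $\Gamma_A$ consists of $A$ and all edges meeting $A$, with each edge from $A$ to $\bar A$ made into a leg. We call $A$ connected if $\Gamma_A$ is. We use the following notation:

- $c(A)$ is the number of edges from $A$ to $\bar A$;
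- $\beta(A)$ is the first Betti number of $\Gamma_A$;
- $\tau(A)=\sum_{v\in A}t(v)$;
- if $\beta(A)>0$, then $\operatorname{core}A$ is the set of vertices left after repeatedly pruning edges with a free end from $\Gamma_A$.

A *side* is a nonempty proper subset $A\subset V$ with $A$ and $\bar A$ both connected. Every component of the complement of a nonempty connected set is a side. A vertex $v$ is *non-cut* if $\{v\}$ is a side. We often write $v$ for $\{v\}$.

A side $A$ is *tight* if $\beta(A)>0$ and every vertex of $A$ adjacent to $\bar A$ lies in $\operatorname{core}A$. The second condition says that $\bar A$ is a component of $V\setminus\operatorname{core}A$. Every side $A$ with $\beta(A)>0$ contains a tight side $A^\circ$ with the same core: take the complement of the component of $V\setminus\operatorname{core}A$ containing $\bar A$.

Call $\Gamma$ *linear* if the simple adjacency graph on $V$ is a path.

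**Lemma 2.1.**

(a) Every side contains a non-cut vertex.

(b) Let $S\subsetneq T$ be sides with no non-cut vertex in $T\setminus S$. Contracting $S$ and $\bar T$ turns the adjacency graph into a path $S,w_1,\dots,w_r,\bar T$. Hence the sets $S_i=S\cup\{w_1,\dots,w_i\}$, $0\le i\le r$, are sides. Every side containing $S$ but not $T$ is some $S_i$. Every side inside $T$ lies in $S$ or is some $S_i$.

(c) If $\Gamma$ is linear, the poset of sides consists of two mutually incomparable chains. Otherwise there are at least three non-cut vertices, and the poset is connected.

*Proof.* A connected simple graph with more than one vertex has at least two non-cut vertices, with equality only for a path. For (a), apply this after contracting the complement of the side. For (b), apply it after the stated contractions. For (c), use (a) and note that $\{u\},\{v\}\subset V\setminus w$ for distinct non-cut vertices $u,v,w$. ∎

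### 2.2 The poset

For $n\ge4$, let $Q=Q(\Gamma,n)$ consist of the pairs $(A,k)$ with $A$ a side and $1\le k\le n-1$, where $A$ must be tight if $k=1$ and $\bar A$ must be tight if $k=n-1$. We call $k$ the *level*. Order $Q$ coordinatewise. It has the order-reversing *duality* $(A,k)^*=(\bar A,n-k)$.

Every side occurs at all levels $2,\dots,n-2$. So every cover in $Q$ has one of two *directions*:

- it is *horizontal* if the level is unchanged, and then it has *weight* $1$;
- it is *vertical* if it is $(A,k)\lessdot(A,k+1)$, and then it has *weight* $c(A)$.

The minimal elements, or *atoms*, are the $(A,1)$ with $A$ a minimal tight side and the $(v,2)$ with $v$ non-cut and loopless. Each non-cut vertex $v$ is the side of exactly one atom $\alpha_v$.

### 2.3 The cube complex and numerical invariants

We use Świątkowski's cube complex $X_n\Gamma$, a nonpositively curved deformation retract of the configuration space [Św]. A 0-cell distributes $n$ particles among edges and vertices, with at most one at each vertex. A 1-cell moves a particle between an edge and a vertex through a specified half-edge. Moves available at a 0-cell span a cube exactly when they occur at distinct vertices and do not draw more particles from an edge than it holds.

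For connected $A$, write $\chi(A,k)$ and $b(A,k)$ for the Euler characteristic and first Betti number of $B_k\Gamma_A$. Counting cubes gives Gal's formula [Ga]:

$$\sum_k\chi(A,k)s^k=(1-s)^{-|E(\Gamma_A)|}\prod_{v\in A}\bigl(1-(d(v)-1)s\bigr).\tag{1}$$

In particular,

$$\chi(A,2)=\tfrac12(\beta(A)-1)(\beta(A)-2)-\tau(A).\tag{2}$$

Let $\mu_A(w)$ be the number of components of $\Gamma_A-w$. Ko and Park [KP, §3] (see also [ADK]) proved that for $k\ge2$,

$$b(A,k)=\kappa+\sum_{w\in A}N_k(d(w),\mu_A(w)),$$

$$N_k(\nu,\mu)=(\nu-2)\tbinom{k+\mu-2}{k-1}-\tbinom{k+\mu-2}{k}-(\nu-\mu-1).$$

Here $\kappa$ is independent of $k$ and is a sum of contributions from the blocks of $\Gamma_A$ that contain a cycle. Put

$$\Delta_k(\nu,\mu)=(\nu-\mu)\tbinom{k+\mu-3}{k-1}+(k-1)\tbinom{k+\mu-3}{k}\ \ge0 .$$

We need two consequences:

$$b(A,k)-b(A,k-1)=\sum_{w\in A}\Delta_k(d(w),\mu_A(w))\qquad(k\ge3),\tag{3}$$

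$$b(A_1\sqcup A_2,k)=b(A_1,k)+b(A_2,k)\quad\text{if exactly one edge joins $A_1$ to $A_2$.}\tag{4}$$

The group $B_k\Gamma_v$ is free. Let $r_k(v)$ be its rank, with $r_0=0$, and put $\delta_k(v)=r_k(v)-r_{k-1}(v)$. By (1), $\delta_k(v)=\Delta_k(d(v),\mu)$ for $k\ge1$, where $\mu=d(v)-\ell(v)\ge\ell(v)+1$.

**Lemma 2.2.** The vertices below may lie in different graphs.

(a) The ranks $r_1(v),r_2(v)$ determine $\Gamma_v$. If $\Gamma_v$ is a *lollipop* (one loop and one leg), then $\delta_k(v)=1$ for all $k$. Otherwise $\delta_k(v)$ increases strictly with $k$, and $\delta_3(v)>r_2(v)$.

(b) If $v$ has a loop and $x$ has none, then $(r_1(v),r_2(v))\ne(r_2(x),r_3(x))$.

(c) Let $y$ be loopless, with $d=d(y)$ and $t=t(y)$. Then $\delta_2(y)=t$, $\delta_3(y)=\frac{2d}3t$ and $\delta_4(y)=\frac{d(d+1)}4t$. If $\Delta_3(\nu,\mu)\le t$, then $\Delta_4\le\frac{3d}8\Delta_3$ and $\Delta_5\le\frac{d(d+1)}{10}\Delta_3$ at $(\nu,\mu)$.

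(d) With $y$ as in (c), if $v$ has a loop and $\delta_2(v)=t$, then $\delta_3(v)+\delta_4(v)\le\delta_4(y)-t$.

*Proof.* Write $\ell=\ell(v)$.

(a) We have $r_1=\ell$, $r_2=\ell\mu+\binom{\mu-1}2$ and $\delta_3=\ell\binom\mu2+2\binom\mu3$. The lollipop is the case $\mu=2$. The claims follow from these formulas and the definition of $\Delta_k$.

(b) Equality would give $\ell=t(x)$ and $\delta_2(v)=\frac23d(x)\ell$. But $\delta_2(v)=\ell(\mu-1)+\binom{\mu-1}2\ge\frac12\ell(3\ell-1)$, which is too large if $d(x)\ge4$. If $d(x)=3$, then $\ell=1$ and $\delta_2(v)=\binom\mu2\ne2$.

(c) The values are direct computations. The hypothesis forces $\mu<d$, since $2\binom d3>t$. Comparing the two summands separately gives $\Delta_4\le\frac{3(\mu+1)}8\Delta_3$ and $\Delta_5\le\frac{(\mu+1)(\mu+2)}{10}\Delta_3$.

(d) Since $\delta_2(v)\ge\binom\mu2$, we have $\mu\le d-1$. For fixed $\mu$, the ratios $\delta_3/\delta_2$ and $\delta_4/\delta_2$ are largest at $\ell=1$, where they equal $\frac{2\mu-1}3$ and $\frac{(\mu+1)(3\mu-2)}{12}$. Their sum is at most $\frac{d(d+1)}4-1$. ∎

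## 3. Maximal product subgroups

Fix $n\ge4$. Let $G=B_n\Gamma$, acting freely on the universal cover $Y$ of $X_n\Gamma$. For a 0-cell $y$, let $y(e)$ be the number of particles on the edge $e$.

We use two standard facts about CAT(0) cube complexes. Finitely many pairwise intersecting convex subcomplexes have a common point. If the hyperplanes split into two families, with each member of one crossing each member of the other, then the complex is a corresponding product [CS, Lemma 2.5].

### 3.1 Supports

Each hyperplane of $Y$ has a *colour* $v\in V$, the vertex at which its move occurs. Hyperplanes of colour $v$ are disjoint, so they are the edges of a tree $T_v$. The group $G$ acts on $T_v$ without inversions, and there is an equivariant map $\pi_v:Y\to T_v$.

For $H\le G$, let $\operatorname{supp}H$ be the set of $v$ such that some element of $H$ is hyperbolic on $T_v$. For such $v$, let $M_v(H)$ be the minimal invariant subtree, which is the union of the axes. If $H$ is finitely generated and $v\notin\operatorname{supp}H$, let $M_v(H)$ be the nonempty fixed subtree. For finitely generated $H$ put

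$$Y(H)=\bigcap_v\pi_v^{-1}M_v(H).$$

Recall that an elliptic tree automorphism commuting with a hyperbolic one fixes its axis pointwise.

**Lemma 3.1.**

(a) If $L\le G$ stabilizes a hyperplane $J$ and $v\in\operatorname{supp}L$, then $J$ crosses every hyperplane in $M_v(L)$.

(b) For finitely generated $H$, the set $Y(H)$ meets every nonempty $H$-invariant convex subcomplex. In particular, nontrivial subgroups have nonempty support.

(c) $Y(H)$ is a product $C\times D$. The hyperplanes of $C$ are the edges of the $M_v(H)$ with $v\in\operatorname{supp}H$, and those of $D$ have colours outside $\operatorname{supp}H$. The $C$-fibre through a 0-cell $y$ is the convex hull $\operatorname{hull}(Hy)$.

*Proof.* (a) The carrier of $J$ projects to an $L$-invariant subtree of $T_v$, which must contain $M_v(L)$.

(b) An invariant convex subcomplex projects to an invariant subtree of $T_v$, and so it meets $\pi_v^{-1}M_v(H)$. These preimages are themselves invariant and convex, so the Helly property applies. If the support is empty, then $H$ fixes $Y(H)$.

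(c) For $y\in Y(H)$, the hyperplanes separating points of $Hy$ are exactly those listed for $C$. Any other hyperplane of $Y(H)$ is $H$-invariant, so it crosses all of these by (a). ∎

### 3.2 Regions and factors

For $\emptyset\ne A\subsetneq V$, regluing the edges from $A$ to $\bar A$ defines a cubical map

$$X_n(\Gamma_A\sqcup\Gamma_{\bar A})\to X_n\Gamma .$$

It is a local isometry, because two available moves span a square in the source exactly when they do in the target.

Choose a 0-cell $y\in Y$, and divide its particles on each cut edge between the two halves. This selects a component $Z$ of the source. It also embeds the universal cover of $Z$ as a convex *region* $R\ni y$, with deck group $\pi_1Z\le G$.

**Lemma 3.2.** Let $C=C_1\times C_2\subseteq Y$ be convex, with the colours of $C_1$ in $A$ and those of $C_2$ in $\bar A$. At $y\in C$, give the $\bar A$-half of each cut edge $e$ the minimum number of particles found on $e$ over the $C_1$-fibre through $y$. The resulting region contains $C$, and its deck group contains $\operatorname{Stab}(C)$.

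*Proof.* Crossing an oriented hyperplane changes the count on $e$ by a fixed amount. So on $C$ this count is $f(c_1)+g(c_2)$, and we may normalize $\min f=0$. Then $g\ge0$ is the stated minimum. Putting $f$ particles on the $A$-half and $g$ on the other half lifts the projection $C\to X_n\Gamma$ to $X_n(\Gamma_A\sqcup\Gamma_{\bar A})$. The lift is $\operatorname{Stab}(C)$-invariant because $G$ preserves colours. Both claims follow. ∎

For $(A,k)\in Q$, take $Z=X_k\Gamma_A\times X_{n-k}\Gamma_{\bar A}$. The deck group of a corresponding region is $F\times F^*$, where $F\cong B_k\Gamma_A$ and $F^*\cong B_{n-k}\Gamma_{\bar A}$ are nontrivial. Call $(F,F^*)$ a *standard pair*, and $F$ a *factor*, of *type* $(A,k)$. Standard pairs of the same type are conjugate.

Since $Y$ is simply connected, we can number the particles consistently throughout $Y$. Each hyperplane then moves a definite particle, and $G$ permutes the numbers. The group $F$ permutes its $k$ particles transitively, since $\Gamma_A$ contains a tripod, and it fixes the others.

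**Lemma 3.3.** Let $(F,F^*)$ have type $(A,k)$ and region $R$.

(a) $\operatorname{supp}F$ is $A$ if $k\ge2$, and $\operatorname{core}A$ if $k=1$. In both cases $\bar A$ is a component of $V\setminus\operatorname{supp}F$.

(b) At $y\in R$, the $A$-half of a cut edge $e$ holds $y(e)-\min\{y'(e):y'\in\operatorname{hull}(Fy)\}$ particles.

(c) $Y(F)\subseteq R$, and the centralizer of $F$ lies in $F\times F^*$.

(d) The subgroup $F$ determines $F^*$ and $(A,k)$.

(e) If $F$ is cyclic, then $(A,k)$ is an atom. Otherwise $F$ is centreless and directly indecomposable.

*Proof.* (a) The support lies in $A$. If $k\ge2$, then for each $v\in A$ the group $F$ contains a nontrivial copy of $B_k\Gamma_v$, with support $\{v\}$. If $k=1$, then $X_1\Gamma_A$ is $\Gamma_A$ subdivided, and the support consists of the vertices on cyclically reduced loops.

(b) We must show that this half is empty somewhere in $\operatorname{hull}(Fy)$. Otherwise every element of $F$ is represented by a loop in which the outermost particle on this leg never leaves it. That contradicts transitivity if $k\ge2$, and $F\ne1$ if $k=1$.

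(c) Choose $y\in Y(F)\cap R$. Apply Lemma 3.2 to $Y(F)=C\times D$ and the set $W=\operatorname{supp}F$. No edge joins $A\setminus W$ to $\bar A$, so regluing the edges from $W$ to $A\setminus W$ gives a region for $A$. By (b) this region is $R$. The centralizer of $F$ stabilizes $Y(F)$, so it lies in the deck group.

(d) By (c), $F^*$ consists of the elements centralizing $F$ whose support misses $\operatorname{supp}F$. Next, $\bar A$ is the component of $V\setminus\operatorname{supp}F$ containing $\operatorname{supp}F^*$. Finally, $k$ is the size of the largest $F$-orbit of particles.

(e) Suppose $F$ is cyclic. If $k=1$, every tight side inside $A$ has the same core as $A$, and so equals $A$. If $k\ge2$, the proof of (a) gives $A=\{v\}$, and $r_k(v)=1$ forces $k=2$ and $\ell(v)=0$.

A noncyclic $F$ is acylindrically hyperbolic by [Ge, Theorem 1.2], or is nonabelian free if $k=1$. Being torsion-free, it is centreless and directly indecomposable [Os, §7]. ∎

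A *product subgroup* is a finitely generated subgroup that is a direct product of two nontrivial groups.

**Proposition 3.4.** The maximal product subgroups of $G$ are exactly the groups $F\times F^*$ given by standard pairs. Each determines the set $\{F,F^*\}$.

*Proof.* Let $P=H\times K$ be a product subgroup. We first partition $\operatorname{supp}P=\operatorname{supp}H\cup\operatorname{supp}K$ into nonempty sets $W_1,W_2$ such that, for $u\in W_1$ and $v\in W_2$, all hyperplanes of $M_u(P)$ cross all those of $M_v(P)$.

Suppose $W_1=\operatorname{supp}H\setminus\operatorname{supp}K$ is nonempty, and take $W_2=\operatorname{supp}K$. Then $K$ fixes $M_u(P)=M_u(H)$ pointwise, and $M_v(P)=M_v(K)$. So Lemma 3.1(a) applies.

By symmetry, the remaining case is $\operatorname{supp}H=\operatorname{supp}K$. For $v$ in this set, $M_v(P)$ is a line, on which $P$ acts through a nonzero translation homomorphism $\lambda_v:P\to\mathbb Z$. The kernels have trivial intersection and $P$ is not cyclic, so they are not all equal. Distinct kernels are incomparable. Let $W_1$ consist of the vertices with one given kernel, and apply Lemma 3.1(a) to that kernel.

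Now $\operatorname{hull}(Py)$ is a product for $y\in Y(P)$. By Lemma 3.2 with $A=W_1$, the group $P$ lies in the product of the braid groups of the components of $\Gamma_{W_1}\sqcup\Gamma_{\bar W_1}$. At least two of these groups are nontrivial. Contract the components to points in $\Gamma$, and delete an edge of a spanning tree separating two such components. This gives a side $A$ that is a union of components, and

$$P\le B_k\Gamma_A\times B_{n-k}\Gamma_{\bar A}$$

with both groups nontrivial. If $k=1$, place that particle on the core and replace $A$ by $A^\circ$. This preserves the first group and enlarges the second. Treat $n-k=1$ likewise. So $P$ lies in the group of a standard pair.

Next suppose $F\times F^*\le F_1\times F_1^*$, with types $(A,k)$ and $(A_1,k_1)$. Both groups have exactly two orbits of particles. After exchanging $F_1$ and $F_1^*$ if necessary, $F$ and $F_1$ therefore have the same particles.

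For $v\in\operatorname{supp}F$, a hyperplane of $M_v(F)$ crosses both regions, since both are $F$-invariant. It moves one of these particles, so $v\in A_1$. Thus $\operatorname{supp}F\subseteq A_1$, which gives $F\le F_1$. Similarly $F^*\le F_1^*$. Now $F_1^*$ centralizes $F$ and $F_1$ centralizes $F^*$. By Lemma 3.3(c), both inclusions are equalities. ∎

### 3.3 The invariant

Call two factors *orthogonal* if they commute and intersect trivially.

**Lemma 3.5.** Orthogonal factors of types $q$ and $r^*$ exist if and only if $q\le r$. If $q\lessdot r$, the number of conjugacy classes of such pairs is the weight of this cover.

*Proof.* Write $q=(A,k)$ and $r^*=(A_1,k_1)$. Then $q\le r$ means $A\cap A_1=\emptyset$ and $k+k_1\le n$. If this holds, let $z$ be a configuration of $n-k-k_1$ particles on one edge from $A$ to $\bar A$. The local isometry

$$X_k\Gamma_A\times X_{k_1}\Gamma_{A_1}\to X_n\Gamma,\qquad(x,x_1)\mapsto x+x_1+z\tag{5}$$

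gives orthogonal factors of the required types.

Conversely, let $F,F_1$ be orthogonal. We claim their supports are disjoint. If one is noncyclic, this follows from Lemma 3.3(c) and (e). If both are cyclic and the supports meet, a generator of $F_1$ has the form $ff^*\in F\times F^*$ with $f,f^*\ne1$. Then $\operatorname{supp}F_1\supsetneq\operatorname{supp}F$. The reverse strict inclusion follows by symmetry, which is absurd.

Hence $F_1\le F^*$ and $F\le F_1^*$. Particle orbits give $k_1\le n-k$. The connected set $A$ misses $\operatorname{supp}F_1$ and meets $\bar A_1$, so $A\subseteq\bar A_1$ by Lemma 3.3(a). Thus $q\le r$.

To count pairs, put $H=F\times F_1$ and choose $y\in Y(H)$. Since $Y(H)\subseteq Y(F)\cap Y(F_1)$, the point $y$ lies in both regions. They assign to it configurations $x$ on $\Gamma_A$ and $x_1$ on $\Gamma_{A_1}$. Let $z$ be the configuration of $y$ minus $x+x_1$.

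By Lemma 3.1, $\operatorname{hull}(Hy)=\operatorname{hull}(Fy)\times\operatorname{hull}(F_1y)$. For an edge $e$ from $A$ to $A_1$, Lemma 3.3(b) therefore gives

$$z(e)=\min\{y'(e):y'\in\operatorname{hull}(Hy)\}\ge0.\tag{6}$$

Elsewhere $z\ge0$ trivially, and $z$ vanishes on the vertices in $A\cup A_1$. So $(F,F_1)$ comes from (5) with this $z$, and $z$ determines its conjugacy class.

For a horizontal cover, $z=0$, and there is one class. For a vertical cover, $A_1=\bar A$, and $z$ is one particle on one of the $c(A)$ cut edges. Each choice occurs, and it is recovered by (6) on taking $y\in Y(H)$ in the lift of (5). Both ends of a cut edge lie in $\operatorname{supp}H$. So by Lemma 3.1(c), the minimum in (6) equals the minimum over all of $Y(H)$, which is a conjugacy invariant. There are thus exactly $c(A)$ classes. ∎

**Proposition 3.6.** An isomorphism $\theta:B_n\Gamma\to B_{n'}\Gamma'$ as in the Theorem induces a poset isomorphism $\varphi:Q\to Q'=Q(\Gamma',n')$. It preserves duality, weights, and the isomorphism types of factors.

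*Proof.* The groups contain $\mathbb Z^2$, so $\Gamma'$ also has at least two vertices. If some maximal product subgroup is $\mathbb Z^2$, then Lemma 3.3(e) shows that $n=n'=4$ and that both graphs have two vertices and no loops. Both posets then consist of two incomparable elements, and any bijection works. Assume this does not happen.

Let $(F,F^*)$ be a standard pair. By Proposition 3.4, $F\times F^*=H\times K$ with $(\theta H,\theta K)$ standard. Suppose $F$ is noncyclic. The projections of $H$ and $K$ to $F$ commute and generate $F$, so one of them is trivial by Lemma 3.3(e). Say $K\le F^*$. Then $F^*=(H\cap F^*)\times K$, so $K=F^*$ and $H\cong F$.

Thus $\theta$ carries every factor with noncyclic partner to a factor. This matches standard pairs bijectively, compatibly with conjugation and exchange. Passing to conjugacy classes gives $\varphi$.

If $q<r$, neither $q^*$ nor $r$ is an atom. So all factors of types $q$ and $r^*$ have noncyclic partners, and $\theta$ carries them to factors. Lemma 3.5, applied to $\theta$ and $\theta^{-1}$, shows that $\varphi$ preserves order and weights. ∎

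## 4. Recovering the levels

Fix $\varphi$ as above. It preserves $b$ and $\chi$, and also $b(V,n)=b(V',n')$.

A vertical cover is *bottom* if it starts at level 1, *top* if it is dual to a bottom cover, and *middle* otherwise. A vertical cover in $Q$ or $Q'$ is *turned* if the corresponding cover in the other poset is horizontal. Duals of turned covers are turned. We use two further rules.

**(W)** If $(A,k)\lessdot(A,k+1)$ is turned, then $c(A)=1$.

**(T)** If $A\subseteq A_1$ and both sides have a cover from level $k$ to $k+1$, then one cover is turned exactly when the other is.

Rule (W) holds because weights are preserved. For (T), observe that covers $p\lessdot p_1$ and $q\lessdot q_1$ have the same direction whenever $p\le q$, $p_1\le q_1$ and $p_1\not\le q$. This condition is preserved by poset isomorphisms.

### 4.1 Middle covers

**Proposition 4.1.** If a middle cover is turned, then $n=n'=5$ and $\Gamma\cong\Gamma'$.

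*Proof.* Say the cover lies in $Q$ and goes from level $k$ to $k+1$. In particular $n\ge5$.

*Both graphs are linear.* Suppose $\Gamma$ is not, and take distinct non-cut vertices $u,v,w$. By (T) and Lemma 2.1(c), the cover $(u,k)\lessdot(u,k+1)$ is turned. Let its image be $(S,j)\lessdot(T,j)$.

The same atoms lie below $(u,k)$ and $(u,k+1)$, and the same atoms lie below their duals. If $x\in T\setminus S$ were non-cut, then $\alpha_x$ would violate the first property when $j\ge2$ and the second when $j=1$. So Lemma 2.1(b) applies.

Let $U_v,U_w$ be the sides of $\varphi(V\setminus v,k)$ and $\varphi(V\setminus w,k)$. Both contain $S$ but not $T$, so they are nested. But the side of $\varphi(\alpha_v)$ lies in $U_w\setminus U_v$, and the side of $\varphi(\alpha_w)$ lies in $U_v\setminus U_w$. This is a contradiction. So $\Gamma$ is linear and $Q$ is disconnected, which makes $\Gamma'$ linear too.

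List the vertices in order as $v_1,\dots,v_m$ and $w_1,\dots,w_{m'}$, so that $\varphi$ matches initial segments with initial segments. In either poset, write $[i,k]$ for the first $i$ vertices at level $k$. By duality, (T) and (W), $\Gamma$ has no multiple edges between distinct vertices. By duality, every argument below also applies with both lists reversed.

*Case $m\ge3$.* In these posets, two covers with a common top or a common bottom have different directions. Propagating through squares, $\varphi$ exchanges the directions on the whole rectangle $1\le i\le m-1$, $2\le k\le n-2$. Each image square has a horizontal cover at a level in $[2,n'-2]$, so it spans consecutive columns. Hence for some $i_0,j_0$,

$$\varphi[1+i,\,2+j]=[i_0+j,\;j_0+i].$$

Put $w=w_{i_0+1}$. By (W), it is joined to each of its two neighbours by a single edge. Taking the alternating sum of $b$ over the corners of a square and using (4) gives

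$$\delta_3(v_{i+1})=\delta_{j_0+i}(w)\qquad(1\le i\le m-2).$$

By Lemma 2.2(a), the sequence $\delta_3(v_2),\dots,\delta_3(v_{m-1})$ increases strictly. Reversing the lists shows that it decreases strictly. So $m=3$.

Suppose $j_0=1$. Since $[i_0+1,1]$ exists, $w$ has a loop, and so $[i_0,3]$ exists. Then $\varphi[2,2]=[i_0,2]$ has two upper covers, while $[2,2]$ has only one. So $j_0\ne1$, and dually $j_0+1\ne n'-1$. Thus $Q'$ also has a turned middle cover, and $m'\ge3$. By symmetry $m'=3$, and the dimensions of the rectangles give $n=n'=5$.

Now $\varphi[1,2]=[1,2]$. Comparing these elements and those below them gives $\Gamma_{v_1}\cong\Gamma'_{w_1}$, by Lemma 2.2(a). Likewise $\Gamma_{v_3}\cong\Gamma'_{w_3}$. The elements below $\varphi[2,2]=[1,3]$ form a chain, so $v_2$ is loopless. Similarly $w_2$ is loopless. Finally, by (4),

$$t(v_2)=\delta_3(w_1)=\delta_3(v_1)=t(w_2).$$

Hence $\Gamma\cong\Gamma'$.

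*Case $m=2$.* Each component of $Q'$ is now a chain containing a horizontal cover. This forces $m'\ge3$ and $n'=4$. It also excludes loops and multiple edges at the interior vertices of $\Gamma'$. Indeed, after reversing the lists if necessary, either would give an element $[i,1]$ incomparable with $[1,2]$.

Put $s=m'-2$, and let $\varphi(v_1,p)=(w_1,2)$ and $\varphi(v_2,p')=(w_{m'},2)$. Duality gives $n=p+p'+s$. At most one element lies strictly below $(w_1,2)$, so Lemma 2.2(b) gives $p\le2$. Likewise $p'\le2$. By (4),

$$t(w_{1+i})=\delta_{p+i}(v_1)=\delta_{p'+s+1-i}(v_2)\qquad(1\le i\le s).$$

If $s\ge2$, Lemma 2.2(a) shows that $\Gamma_{v_1}$ and $\Gamma_{v_2}$ are lollipops and that all these numbers equal 1. Then $b(V,n)=2n$. Since $r_4\ge2r_2$ at every vertex, $b(V',4)\ge2p+2p'+6s>2n$, a contradiction.

If $s=1$, then $n=5$ and $p=p'=2$. As before, $\Gamma_{v_1}\cong\Gamma'_{w_1}$ and $\Gamma_{v_2}\cong\Gamma'_{w_3}$. So $b(V,5)=b(V',4)$ reads

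$$\delta_5(v_1)+\delta_5(v_2)=r_4(w_2).$$

Put $d=d(w_2)$ and $t=t(w_2)=\delta_3(v_1)=\delta_3(v_2)$. By Lemma 2.2(c), the left side is at most $d(d+1)t/5$ and the right side exceeds $d(d+1)t/4$. This is again a contradiction. ∎

**From now on, assume that no middle cover is turned.**

**Lemma 4.2.** Middle covers correspond to middle covers. In particular, $n=4$ if and only if $n'=4$.

*Proof.* Otherwise, by symmetry and duality, some middle cover $(A,k)\lessdot(A,k+1)$ maps to a bottom cover. For a non-cut $u\in A$, the cover $(u,k)\lessdot(u,k+1)$ then maps to some $(S,1)\lessdot(S,2)$. The elements below $(S,2)$ form a chain, so $S$ is a single vertex, with a loop. Hence $(u,k)$ is an atom, so $k=2$ and $u$ is loopless. This contradicts Lemma 2.2(b). ∎

### 4.2 Bottom covers

A *swap* consists of tight sides $A=\{z,a\}$ in $\Gamma$ and $A'=\{z',a'\}$ in $\Gamma'$, where $a$ and $a'$ are the only other vertices adjacent to $z$ and $z'$ respectively, such that

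$$\varphi(A,2)=(A',2),\qquad\varphi(A,1)=(z',2),\qquad\varphi(z,2)=(A',1).$$

The definition is symmetric in the two graphs. By (W), $c(A)=c(A')=1$.

**Lemma 4.3.** Let $A_0$ be a minimal tight side of $\Gamma$ whose bottom cover is turned. Then $n=n'=4$, and one of the following holds.

(i) There is a swap with $A_0=A$ or $A_0=\{z\}$, and the cover maps to $(z',j)\lessdot(A',j)$ with $j\le2$.

(ii) $A_0=\{v\}$, and the cover maps to $(x,2)\lessdot(\{x,y\},2)$. Here $x$ and $y$ are loopless, and the only non-leg edge at $x$ is a single edge to $y$.

*Proof.* Let the image be $(S,j)\lessdot(T,j)$. Since $(S,j)$ is an atom, $j\le2$. The same atoms lie below $(A_0,1)^*$ and $(A_0,2)^*$. Hence $T\setminus S$ contains no non-cut vertex, and Lemma 2.1(b) applies.

Suppose $j=2$. Then $S=\{x\}$ with $x$ loopless, and $T=\{x,y\}$. If $(x,3)$ exists, its preimage is a second upper cover of $(A_0,1)$, so $(x,2)\lessdot(x,3)$ is turned. Therefore $n'=4=n$.

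If $T$ is not tight, only one element lies strictly below $(T,2)$. Then $A_0$ is a single vertex, and (ii) holds. If $T$ is tight, exactly two elements lie strictly below $(T,2)$. Then $A_0$ has exactly one proper subside, which is a vertex $z$. By Lemma 2.1(b), $A_0=\{z,a\}$, and we have a swap.

Suppose $j=1$. By Lemma 2.1(b), only $(S,1)$ lies strictly below $(T,1)$. So $A_0$ is a single vertex $z$. The cover $(S,1)\lessdot(S,2)$ pulls back to a horizontal cover $(z,1)\lessdot(A,1)$. By symmetry $S=\{z'\}$, and Lemma 2.1(b) also applies to $\{z\}\subset A$.

Taking least upper bounds gives $\varphi(A,2)=(T,2)$. So $(z,2)\lessdot(A,2)$ and $(z',2)\lessdot(T,2)$ are covers. Hence $|A|=|T|=2$, and we have a swap. Since $\varphi(z,2)$ has level 1, Lemma 4.2 gives $n=4=n'$. ∎

**Lemma 4.4.** Case (ii) does not occur.

*Proof.* We first show that $c(\{x,y\})=1$. Otherwise $y$ lies on a cycle, so $V'\setminus x$ is tight and $(x,3)$ exists. As above, $(x,2)\lessdot(x,3)$ is turned. The preimage of $(x,3)$ has level 1, so it is not maximal. Dually, there is a tight side $S\subsetneq V'\setminus x$, and $c(S)=1$ by (T) and (W).

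Since $\bar S$ is connected, it contains $y$. As $c(S)=1$, it contains the whole cycle through $y$. So the tight side $U=(\bar S)^\circ$ contains $y$. It also contains $x$, because $\bar U\supseteq S$ is connected and misses $y$. Hence $(x,2)$ lies below neither $(U,1)$ nor its dual. But $(v,1)$ lies below $q$ or $q^*$ for every $q\in Q$, a contradiction.

Put $B=V\setminus v$, $B'=V'\setminus\{x,y\}$, $d=d(y)$ and $t=t(y)$. Applying (4) to the cover and its dual gives

$$r_2(v)=r_2(x)+t,\qquad\delta_2(v)=t,\qquad b(B,2)=b(B',2),\qquad b(B,3)=b(B,2)+t.$$

By (3) and Lemma 2.2(c), $b(B,4)\le b(B,2)+t+\frac{3d}8t$. Using $c(v)=1$ and Lemma 2.2(d), we get

$$
\begin{aligned}
b(V,4)=r_4(v)+b(B,4)&\le r_2(x)+t+\delta_4(y)+\tfrac{3d}8t+b(B',2)\\
&<r_4(x)+r_4(y)+b(B',4)=b(V',4).
\end{aligned}
$$

This is a contradiction. ∎

**Lemma 4.5.** In every swap, $a$ and $a'$ are loopless.

*Proof.* Among all such vertices with a loop, in either graph, choose one with $r_2$ minimal. Say it is $a$.

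Then $V\setminus z$ is tight, so $(z,3)$ exists. Its image is an upper cover of $(A',1)$ other than $(A',2)$. So $\varphi(z,3)=(U,1)$ with $U\supsetneq A'$. By (W), $c(z)=1$. This last conclusion holds for any swap whose vertex $a$ has a loop.

By duality, the bottom cover of $V\setminus z$ is turned. By (T), so is that of a minimal tight side $A_0\subseteq V\setminus z$. By Lemmas 4.3 and 4.4, this cover maps to $(z_1',j)\lessdot(\{z_1',a_1'\},j)$, where $\{z_1',a_1'\}$ belongs to a swap.

The element $(V\setminus z,1)$ lies above $(A_0,1)$ but not above $(A_0,2)$. Its image is $(\bar U,3)$, so $\bar U$ contains $z_1'$ but not $a_1'$. Hence $\bar U=\{z_1'\}$. Since $U$ is tight and $c(\{z_1',a_1'\})=1$, the vertex $a_1'$ has a loop. By the previous paragraph, every non-loop edge at $a_1'$ is then a bridge or a leg.

Also $a_1'\notin A'$. Indeed, $a_1'$ is a cut vertex, so it is not $z'$. If it were $a'$, then $V'=\{z',a',z_1'\}$ and $U=A'$.

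Dualizing the swap and using (4), (3) and Lemma 2.2(a), we obtain

$$r_2(a)=b(V\setminus z,2)-b(\bar A,2)=b(\bar A',3)-b(\bar A',2)\ge\delta_3(a_1')>r_2(a_1').$$

This contradicts minimality. ∎

### 4.3 Straightening the isomorphism

**Proposition 4.6.** We have $n=n'$, and there is a level-preserving isomorphism $Q\to Q'$ that preserves duality, weights and $\chi$.

*Proof.* Consider a swap. Since $A$ is tight and $a$ is loopless, $z$ and $a$ are joined by $h\ge2$ edges. By (T) and (W), $z$ is then loopless. The same holds in $\Gamma'$, with $h'$ edges.

Comparing ranks gives $h-1=t(z')$ and $h'-1=t(z)$. Since $d(z)\ge h$, we get $t(z)\ge\binom{t(z')}2$, and symmetrically. The values of $t$ lie in $\{1,3,6,\dots\}$, so $t(z)=t(z')$ and $h=h'$. Now (2) gives $t(a)=t(a')$. Consequently $\chi(A,1)=\chi(z,2)$, and

$$\chi(\bar A,3)=\chi(V'\setminus z',2)=\chi(\bar A',2)-t(a')=\chi(\bar A,2)-t(a)=\chi(V\setminus z,2).$$

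The side $V\setminus z$ is not tight, so $(A,2)$ is the only upper cover of the atom $(z,2)$. The corresponding fact in $Q'$ shows that $(A,2)$ is also the only upper cover of the atom $(A,1)$. Exchanging these two atoms, and exchanging their duals, is therefore an automorphism of $Q$. It preserves duality, weights and $\chi$.

Different swaps move disjoint sets of elements, and none moves an element $(A_0,2)$ with $A_0$ tight. Precompose $\varphi$ with all these automorphisms. By Lemmas 4.3 and 4.4, the new isomorphism turns no bottom cover of a minimal tight side, in either poset. By (T) and duality, it turns no cover at all. So it preserves directions, and it shifts levels by a constant on each component of $Q$.

Suppose some shift is nonzero. By symmetry we may take it to be positive. The component contains some $\alpha_u$. Atoms have level at most 2, so $\alpha_u=(u,1)$ maps to $(x,2)$ with $x$ loopless, and $(u,2)$ maps to $(x,3)$. These groups are free, so equality of $\chi$ contradicts Lemma 2.2(b). Thus levels are preserved, and duality gives $n=n'$. ∎

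## 5. Recovering the graph

We now finish the proof of the Theorem. By Propositions 4.1 and 4.6, we may assume that $n=n'$ and that the isomorphism has the form $(A,k)\mapsto(\psi A,k)$. Here $\psi$ is a bijection of sides preserving inclusion and complements.

The value $\chi(A,1)$ gives $\beta(A)$ for tight $A$. For any side $A$, the number $\beta(A)$ is the maximum of $\beta$ over its tight subsides, or $0$ if there are none. So $\psi$ preserves $\beta$. By (2), it preserves $\tau$, and hence $\tau(V)=\tau(V')$.

**Vertices and degrees.** Let $\mathcal D_v$ be the set of components of $V\setminus v$. We claim that the $\mathcal D_v$ are exactly the families $\mathcal D$ of pairwise disjoint sides satisfying both of the following:

- $\sum_{D\in\mathcal D}\tau(D)<\tau(V)$;
- for every side $A$, either $A$ or $\bar A$ lies in a member of $\mathcal D$.

Each $\mathcal D_v$ has these properties. Conversely, the first condition says that some vertex $v$ is uncovered. Any two vertices are separated by a side, as one sees by deleting an edge of a spanning tree. So by the second condition, $v$ is the only uncovered vertex. The second condition also puts each component of $V\setminus v$ inside a member of $\mathcal D$, which it must equal. This proves the claim.

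Since $\psi$ preserves both conditions, it induces a bijection $f:V\to V'$. A side omits $v$ exactly when it lies in a member of $\mathcal D_v$, so $\psi A=f(A)$. Moreover

$$t(v)=\tau(V)-\sum_{D\in\mathcal D_v}\tau(D),$$

so $f$ preserves degrees.

**Cut sizes.** For every side $A$,

$$\beta(V)=\beta(A)+\beta(\bar A)+c(A)-1.\tag{7}$$

We claim that $\beta(V)=\beta(V')$. If $Q$ has a vertical cover, this follows from (7) and preservation of its weight.

Otherwise $n=4$, and no side of either graph contains a cycle. Then every cycle passes through all vertices. Indeed, if a cycle missed a vertex, the complement of a component of the missed set would be a side containing the cycle.

If $|V|\ge3$, each graph is therefore a tree or a circle with legs. These two cases are distinguished by whether some $\mathcal D_v$ has more than one member, so the claim holds.

If $|V|=2$, each graph consists of $h$ parallel edges together with legs. A planar graph without two disjoint cycles has a free 2-strand braid group [KP, Theorem 4.8]. So by (2) and (3),

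$$b(V,4)=1+\tau(V)-\tfrac12(h-2)(h-3)+\sum_{v\in V}\sum_{k=3}^4\Delta_k\bigl(d(v),\,d(v)-h+1\bigr).$$

For $k\ge3$, $\nu\ge3$ and $1\le\mu<\nu$, we have

$$\Delta_k(\nu,\mu+1)-\Delta_k(\nu,\mu)=\tbinom{k+\mu-3}{k-2}\Bigl(\nu-2-\tfrac{\mu-1}{k-1}\Bigr)>0.$$

With the degrees fixed, increasing $h$ by one thus lowers the double sum by at least 4, and it raises the remaining terms by at most 1. So $b(V,4)$ determines $h$, and the claim follows.

By (7), $c(fA)=c(A)$ for every side $A$. Since $c(v)=\sum_{D\in\mathcal D_v}c(D)$, we also have $c(fv)=c(v)$ for every vertex $v$.

**Edges.** Let $e(u,v)$ be the number of edges joining distinct vertices $u$ and $v$. If $e(u,v)>0$, the components $D_i$ of $V\setminus\{u,v\}$ are sides, and

$$2e(u,v)=c(u)+c(v)-\sum_ic(D_i).$$

The sets $fD_i$ partition $V'\setminus\{fu,fv\}$, so $\sum_ic(fD_i)\ge c(\{fu,fv\})$. Therefore

$$2e(u,v)\le c(fu)+c(fv)-c(\{fu,fv\})=2e(fu,fv).$$

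Applying the same argument to $f^{-1}$ gives $e(u,v)=e(fu,fv)$ for all pairs.

The identity

$$\beta(V)=\ell(v)+\sum_{D\in\mathcal D_v}\bigl(\beta(D)+c(D)-1\bigr)$$

shows that $f$ preserves the number of loops at each vertex. The degrees then determine the numbers of legs. Hence $f$ extends to a homeomorphism $\Gamma\to\Gamma'$. The converse implication of the Theorem is immediate. ∎

## References

[ADK] B. H. An, G. C. Drummond-Cole, B. Knudsen, *Subdivisional spaces and graph braid groups*, Doc. Math. 24 (2019); arXiv:1708.02351.

[AO] B. H. An, S. Oh, *Cubical structures and the large-scale geometry of graph braid groups*, arXiv:2602.15636.

[AOP] B. H. An, S. Oh, J. Park, *Hierarchical geometry and right-angled Artin groups in graph braid groups*, arXiv:2609.06589.

[CS] P.-E. Caprace, M. Sageev, *Rank rigidity for CAT(0) cube complexes*, Geom. Funct. Anal. 21 (2011), 851–891.

[Ga] Ś. R. Gal, *Euler characteristic of the configuration space of a complex*, Colloq. Math. 89 (2001), 61–67.

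[Ge] A. Genevois, *Negative curvature in graph braid groups*, Internat. J. Algebra Comput. 31 (2021), 81–116.

[KP] K. H. Ko, H. W. Park, *Characteristics of graph braid groups*, Discrete Comput. Geom. 48 (2012), 915–963.

[Oh] S. Oh, *Quasi-isometry invariants of weakly special square complexes*, Topology Appl. 307 (2022), 107945.

[Os] D. Osin, *Acylindrically hyperbolic groups*, Trans. Amer. Math. Soc. 368 (2016), 851–888.

[Sa] L. Sabalka, *On rigidity and the isomorphism problem for tree braid groups*, Groups Geom. Dyn. 3 (2009), 469–523.

[Św] J. Świątkowski, *Estimates for homological dimension of configuration spaces of graphs*, Colloq. Math. 89 (2001), 69–79.
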